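\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\sl #1.\/} }{\unskip\null\hfill$\square$\vskip 0.3cm}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Convergence rates for the doubly nonlinear equation without linearisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Agueh, Blanchet and Carrillo on the equation $\rho_t=\dv(|\nabla\rho^m|^{p-2}\nabla\rho^m)$ in $\RR^n$: for $1<p<\infty$ and $\frac{n-p}{n(p-1)}<m<\frac{n-p+1}{n(p-1)}$, a solution which starts between two Barenblatt profiles approaches the Barenblatt solution in $L^1$ at an algebraic rate. We show that the entropy/entropy production inequality holds for every function lying between the two profiles, however large its gradient. It follows from an elementary $L^1$ Poincar\'e inequality, applied to the signed square of the relative pressure. The proof needs no regularity theory, no compactness argument and no linearised problem, and it is the same for all $p$.
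\end{abstract}

\section{Introduction}

This paper concerns the large time behaviour of the Cauchy problem
\begin{equation}\label{dnl}
\left\{
\begin{array}{ll}
\partial_t\rho=\dv\left(|\nabla\rho^m|^{p-2}\nabla\rho^m\right), & (x\in\RR^n,\ t>0)\\[2mm]
\rho(0)=\rho_0\ge0, & (x\in\RR^n)
\end{array}
\right.
\end{equation}
where $1<p<\infty$, $m>0$, $n\ge3$ and $\rho_0\in L^1(\RR^n)$. The choice $p=2$ gives the porous medium and fast diffusion equations, and $m=1$ gives the $p$-Laplacian equation. We work in the range
\begin{equation}\label{range}
m_c:=\frac{n-p}{n(p-1)}<m<\frac{n-p+1}{n(p-1)}.
\end{equation}

We take for granted the basic theory of the Cauchy problem, see \cite{DiB,Vaz} and the references there, as is done in \cite{ABC}. Namely, \eqref{dnl} has a non-negative solution
\begin{equation}\label{class}
\rho\in C([0,\infty);L^1(\RR^n)),\qquad
\rho^m\in L^p_{\rm loc}\big((0,\infty);W^{1,p}_{\rm loc}(\RR^n)\big),
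\end{equation}
which satisfies the equation in the sense of distributions; ordered data give ordered solutions; and mass is conserved, because $m>m_c$.

Let us set
\[
q:=\frac p{p-1},\qquad \alpha:=\frac{p-1}{1-m(p-1)},\qquad \delta_p:=n(p-1)(m-m_c).
\]
By \eqref{range} we have $\delta_p>0$ and $\alpha q>n$. The change of variables
\begin{equation}\label{rescaling}
\rho(t,x)=R(t)^{-n}u(\tau,y),\qquad \tau=\ln R(t),\quad y=\frac x{R(t)},\quad R(t)=(1+\delta_pt)^{1/\delta_p},
\end{equation}
preserves the properties just listed and turns \eqref{dnl} into
\begin{equation}\label{fp}
\partial_\tau u=\dv\left(|\nabla u^m|^{p-2}\nabla u^m+yu\right),\qquad u(0)=u_0:=\rho_0 .
\end{equation}
The Barenblatt profiles
\[
u_D(y):=\Big(D+\frac{|y|^q}{m\alpha q}\Big)^{-\alpha},\qquad D>0,
\]
are integrable stationary solutions of \eqref{fp}. Their mass decreases strictly from $\infty$ to $0$ as $D$ increases. The Barenblatt solutions of \eqref{dnl} are
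\[
\rho_D(t,x):=R_0(t)^{-n}\,u_D\big(x/R_0(t)\big),\qquad R_0(t):=(\delta_pt)^{1/\delta_p}.
\]
(The factor $\delta_p$ in $R_0$ is omitted in the preprint of \cite{ABC}; it is needed for $\rho_D$ to solve \eqref{dnl}.)

Convergence to these solutions, without a rate, goes back to Friedman and Kamin \cite{FK} for $p=2$ and to Kamin and V\'azquez \cite{KV} for $m=1$. Above the upper end of \eqref{range} the entropy is displacement convex. Rates in that regime are due to Carrillo and Toscani \cite{CT}, Del Pino and Dolbeault \cite{DD1} and Otto \cite{Ot} when $p=2$, and to Del Pino and Dolbeault \cite{DD2} and Agueh \cite{Ag} for other values of $p$. Inside \eqref{range}, the case $p=2$ was approached through linearisation by Carrillo, Lederman, Markowich and Toscani \cite{CLMT}, Carrillo and V\'azquez \cite{CV}, and Blanchet, Bonforte, Dolbeault, Grillo and V\'azquez \cite{BBDGV}.

Agueh, Blanchet and Carrillo \cite{ABC} carried the method of \cite{BBDGV} over to all $p$. Their argument has four stages: uniform $C^{1,\theta}$ estimates for the quotient of the solution by its limit; convergence without rate, by compactness; a spectral gap for the linearised problem; and a comparison between the linearised and nonlinear Fisher informations. The last stage treats $p<2$ and $p>2$ separately, and needs a gradient bound and a regularisation when $p<2$. Chlebicka and Simonov \cite{CS} later gave a constructive proof of the third stage. For $m=1$ and $p<2$, Bonforte, Chlebicka and Simonov \cite{BCS} obtained finer results, including rates in relative error, again by comparing linearised and nonlinear quantities. They also point out gaps in \cite{ABC} near the critical exponent, concerning some integrations by parts and the boundedness of the Fisher information.

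Our aim is to prove the main theorem of \cite{ABC} without any of these four stages.

\begin{theorem}[Rates of convergence]\label{main}
Assume \eqref{range}, and suppose that for some $D_0>D_1>0$
\begin{equation*}
u_{D_0}\le u_0\le u_{D_1}\quad\mbox{in }\RR^n.\tag{H1}
\end{equation*}
Let $D_*$ be the unique number for which $u_{D_*}$ and $u_0$ have the same mass. Then there are positive constants $\lambda$, $M$ and $C$, depending only on $m,n,p,D_0,D_1,D_*$, such that the solutions of \eqref{fp} and \eqref{dnl} satisfy
\begin{align}
\|u(\tau)-u_{D_*}\|_{L^1(\RR^n)}&\le M\,\ee^{-\lambda\tau/2}&&\mbox{for all }\tau\ge0,\label{decay}\\
\|\rho(t)-\rho_{D_*}(t)\|_{L^1(\RR^n)}&\le C\,t^{-\lambda/(2\delta_p)}&&\mbox{for all }t>0.\label{decay2}
\end{align}
\end{theorem}

This is \cite[Theorem 1.1]{ABC} and its consequence in the original variables, with no waiting time. The statement in \cite{ABC} does not specify what $\lambda$ depends on. As a complement, Proposition~\ref{universal} shows that one can take $\lambda=\lambda(m,n,p)$; only there do we use a regularity result, the classical interior H\"older estimate.

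Our tools are the usual relative entropy and Fisher information, written in terms of the pressure. Put $u_*:=u_{D_*}$, $a(z):=|z|^{p-2}z$, and
\[
P(s):=m\alpha\,s^{-1/\alpha},\qquad V:=P(u_*)=m\alpha D_*+\frac{|y|^q}q,\qquad g:=P(u)-V.
\]
We call $g$ the {\sl relative pressure}. Since $a(\nabla u^m)=-u\,a(\nabla P(u))$ and $a(\nabla V)=y$, equation \eqref{fp} reads
\begin{equation}\label{flux}
\partial_\tau u+\dv(uJ)=0,\qquad J:=a(\nabla V+\nabla g)-a(\nabla V).
\end{equation}
The relative entropy and the Fisher information are
\[
\EE[u]:=\int_{\RR^n}\eta(u)\dd y,\quad\mbox{where }\ \eta(s):=\int_{u_*}^s\big(V-P(s')\big)\dd s',
\qquad
\II[u]:=\int_{\RR^n}u\,J\cdot\nabla g\dd y .
\]
For each $y$ the function $\eta$ is convex and non-negative, and $\eta'(u)=-g$.

Everything rests on the inequality $\lambda\EE\le\II$. The obstacle is that $\EE$ is quadratic in $g$, while for $p<2$ the integrand of $\II$ is less than quadratic in $\nabla g$. It does, however, grow at least linearly, and this is enough if one starts from a Poincar\'e inequality in $L^1$ instead of $L^2$. Applied to a square, such an inequality produces the product $|g||\nabla g|$, in which the gradient appears to the first power. Where the gradient is small we use Young's inequality, and where it is large we use the bound on $g$ given by (H1).

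The ingredients are known; the point of this paper is to combine them in this way. Weighted $L^1$ Poincar\'e (or Cheeger) inequalities for heavy-tailed measures are due to Bobkov and Ledoux \cite{BL} and to Cattiaux, Gozlan, Guillin and Roberto \cite{CGGR}. We prove the variant that we need by the Lyapunov method of \cite{CGGR}; analogues for exponents larger than one are in \cite{CS}. Applying an $L^1$ inequality to a square is Cheeger's classical argument, which is also used in \cite{BL,CGGR}. Poincar\'e inequalities with a non-quadratic gradient term likewise replace linearisation in the work of Figalli and Zhang \cite{FZ} on the stability of the Sobolev inequality.

The plan is as follows. Section~\ref{sec:diss} establishes the dissipation of the entropy for weak solutions. Section~\ref{sec:ineq} contains the weighted inequalities. In Section~\ref{sec:nonlin} we deduce $\lambda\EE\le\II$ and prove Theorem~\ref{main}.

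\section{Dissipation of the entropy}\label{sec:diss}

We begin with two pointwise bounds on the field $J$ of \eqref{flux}. Here and below,
\[
G:=|y|\,|\nabla g| ,
\]
and space integrals are over $\RR^n$ unless otherwise indicated.

\begin{lemma}[Pointwise bounds]\label{pointwise}
There are $c,C>0$, depending only on $p$, such that for $y\neq0$
\begin{align}
J\cdot\nabla g&\ge \frac cV\,\min\{G^2,VG\},\label{lower}\\
|J|&\le C\left(|y|+(J\cdot\nabla g)^{1/q}\right).\label{upper}
\end{align}
\end{lemma}

\begin{proof}
We use the standard monotonicity inequality, valid for all $p>1$:
\[
\big(a(z+\xi)-a(z)\big)\cdot\xi\ \ge\ \min\{1,p-1\}\,|\xi|^2\!\int_0^1|z+s\xi|^{p-2}\dd s\ \ge\ c_p\,(|z|+|\xi|)^{p-2}|\xi|^2 .
\]
(The first step bounds the Jacobian of $a$ from below. The second follows by homogeneity, as the integral has a positive lower bound on $\{|z|+|\xi|=1\}$.) With $S:=|y|^{q-1}+|\nabla g|$ it gives
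\[
J\cdot\nabla g\ge c_p\,S^{p-2}|\nabla g|^2 .
\]
Since $S^{p-1}\ge|y|$ and $|y|S=|y|^q+G\le qV+G$, the right-hand side is at least $c_pG^2/(qV+G)$. This proves \eqref{lower}.

Next, $|J|\le2S^{p-1}$. If $|\nabla g|\le|y|^{q-1}$, then $S^{p-1}\le2^{p-1}|y|$. Otherwise $|\nabla g|\ge S/2$, so that $(S^{p-1})^q=S^p\le 4c_p^{-1}J\cdot\nabla g$. This proves \eqref{upper}.
\end{proof}

Now let $u$ be the solution in Theorem~\ref{main}. By (H1) and the comparison principle, $u_*$ and all the $u(\tau)$ lie between $u_{D_0}$ and $u_{D_1}$. Since $P(u_D)-V=m\alpha(D-D_*)$, we have
\begin{equation}\label{gbound}
|\eta'(s)|=|P(s)-V|\le L:=m\alpha(D_0-D_1)\qquad\mbox{whenever }u_{D_0}\le s\le u_{D_1}.
\end{equation}
In particular $|g|\le L$. We state the dissipation of entropy in integrated form, as in \cite{BCS}; an inequality is all that we need.

\begin{proposition}[Entropy/entropy production]\label{dissipation}
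For $0\le\tau_1<\tau_2$,
\[
\EE[u(\tau_2)]+\int_{\tau_1}^{\tau_2}\II[u(\tau)]\dd\tau\le\EE[u(\tau_1)]<\infty .
\]
\end{proposition}

\begin{proof}
By \eqref{class} and \eqref{gbound}, the map $\tau\mapsto\eta(u(\tau))$ is continuous from $[0,\infty)$ to $L^1(\RR^n)$. So the entropy is finite, and we may assume $\tau_1>0$. As $u$ is locally bounded above and away from zero, \eqref{class} also shows that $\nabla g\in L^p_{\rm loc}$ and $uJ\in L^q_{\rm loc}$ on $(0,\infty)\times\RR^n$.

For $r\ge1$ let $\phi(y):=\min\{1,(2-|y|/r)_+\}^p$. We test \eqref{flux} with $-g\phi$, handling the time derivative by the convexity argument of Alt and Luckhaus \cite{AL}. For $0<\varepsilon<\tau_1$ and almost every $\tau>\tau_1$,
\begin{align*}
\int\frac{\eta(u(\tau))-\eta(u(\tau-\varepsilon))}\varepsilon\,\phi\dd y
&\le-\int\frac{u(\tau)-u(\tau-\varepsilon)}\varepsilon\,g(\tau)\phi\dd y\\
&=-\int\Big(\frac1\varepsilon\int_{\tau-\varepsilon}^\tau (uJ)(s)\dd s\Big)\cdot\nabla\big(g(\tau)\phi\big)\dd y .
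\end{align*}
Integrate over $(\tau_1,\tau_2)$ and let $\varepsilon\to0$. The time averages tend to $uJ$ in $L^q_{\rm loc}$, so with $Q:=(\tau_1,\tau_2)\times\RR^n$ we get
\[
\int\eta(u(\tau_2))\,\phi\dd y+\iint_Q\phi\,uJ\cdot\nabla g\le\EE[u(\tau_1)]+L\iint_Qu\,|J|\,|\nabla\phi| ,
\]
and all the terms are finite. Now $|\nabla\phi|=\frac pr\,\phi^{1/q}\,\one_{\{r<|y|<2r\}}$. Hence \eqref{upper} and the bound $z^{1/q}\le1+z$ for $z\geq0$ give
\[
|J|\,|\nabla\phi|\le C\,\one_{\{|y|>r\}}+\frac Cr\,\phi\,J\cdot\nabla g
\]
with $C=C(p)$. Therefore
\[
\int\eta(u(\tau_2))\,\phi\dd y+\Big(1-\frac{CL}r\Big)\iint_Q\phi\,uJ\cdot\nabla g
\le\EE[u(\tau_1)]+CL(\tau_2-\tau_1)\int_{|y|>r}u_{D_1}\dd y .
\]
Since $u_{D_1}$ is integrable, the result follows by monotone convergence as $r\to\infty$.
\end{proof}

\section{Weighted inequalities}\label{sec:ineq}

The natural weight of the problem is $u_*/V$. It is bounded above and below by positive multiples of
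\[
\omega(y):=\max\{1,|y|\}^{-\sigma},\qquad\sigma:=q(\alpha+1)>n .
\]
We write $\dd\mu:=\omega\dd y$, which is a finite measure, and $A:=\{1<|y|<2\}$.

\begin{lemma}[Hardy-Poincar\'e inequality in $L^1$]\label{cheeger}
There is $C_0=C_0(n,\sigma)$ such that every $f\in W^{1,1}_{\rm loc}(\RR^n)$ with $\int_Af\dd y=0$ satisfies
\[
\int|f|\dd\mu\le C_0\int|y|\,|\nabla f|\dd\mu .
\]
\end{lemma}

\begin{proof}
Let $\chi$ equal $1$ on $[0,1]$ and $-1$ on $[2,\infty)$, and be affine on $[1,2]$. The Lipschitz vector field $Z:=\chi(|y|)\,\omega(y)\,y$ has divergence $n\omega$ for $|y|<1$ and $(\sigma-n)\omega$ for $|y|>2$. Thus $\kappa\omega\le\dv Z+C\one_A$ with $\kappa:=\min\{n,\sigma-n\}>0$. For $r>2$ the field points inwards on the boundary of the ball $B_r$, and an integration by parts gives
\[
\kappa\int_{B_r}|f|\dd\mu\le\int_{B_r}|Z|\,|\nabla f|\dd y+C\int_A|f|\dd y .
\]
In the first term on the right, $|Z|\le|y|\omega$. By the usual Poincar\'e inequality on the connected annulus $A$, the second term is at most $C\int_A|\nabla f|\dd y$, and $|y|\omega\ge2^{-\sigma}$ on $A$. It remains to let $r\to\infty$.
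\end{proof}

The next statement is the key step. Its right-hand side grows only linearly in the gradient, exactly as the lower bound \eqref{lower} does.

\begin{corollary}[Nonlinear Hardy-Poincar\'e inequality]\label{nonlinearHP}
Let $g\in W^{1,1}_{\rm loc}(\RR^n)$ be bounded, and let $K$ be a constant with $|g|\le KV$. Then there is $k\in\RR$ such that
\[
\int(g-k)^2\dd\mu\le C\int\min\{G^2,VG\}\dd\mu,\qquad C=C(m,n,p,D_*,K).
\]
\end{corollary}

\begin{proof}
By the intermediate value theorem there is $k$, with $|k|\le\|g\|_{L^\infty(A)}$, such that $h:=g-k$ satisfies $\int_Ah|h|\dd y=0$. Then $|h|\le K'V$ with $K':=K(1+\sup_AV/\inf V)$. Lemma~\ref{cheeger}, applied to $f=h|h|$, gives
\[
\int h^2\dd\mu\le\int2C_0|h|\,G\dd\mu .
\]
The integrand on the right is at most $\frac12h^2+2C_0^2G^2$, and it is also at most $2C_0K'VG$. Hence
\[
2C_0|h|\,G\le\tfrac12h^2+2C_0\max\{C_0,K'\}\,\min\{G^2,VG\}.
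\]
Since $\int h^2\dd\mu<\infty$, the term $\frac12h^2$ can be absorbed into the left-hand side.
\end{proof}

\section{Nonlinear stability}\label{sec:nonlin}

We can now bound the entropy by its production. The equation plays no role in the following statement.

\begin{proposition}[Logarithmic Sobolev type inequality]\label{logsob}
Let $u$ be a function with $u_{D_0}\le u\le u_{D_1}$ and $\int u\dd y=\int u_*\dd y$, and let $W$ be a constant with $W^{-1}\le u/u_*\le W$. There are $C,\lambda>0$, depending only on $m,n,p,D_*,W$, such that
\begin{equation}\label{CK}
\|u-u_*\|_{L^1(\RR^n)}^2\le C\,\EE[u]
\end{equation}
and, if $u\in W^{1,p}_{\rm loc}(\RR^n)$,
\begin{equation}\label{EEP}
\lambda\,\EE[u]\le\II[u].
\end{equation}
\end{proposition}

\begin{proof}
The constants implied by $\lesssim$ and $\asymp$ depend only on $m,n,p,D_*,W$. For $s$ between $u$ and $u_*$,
\[
\eta''(s)=-P'(s)=\frac{P(s)}{\alpha s}\asymp\frac V{u_*}\asymp\frac1\omega .
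\]
The mean value theorem and Taylor's formula then give
\begin{equation}\label{equiv}
|u-u_*|\asymp|g|\,\omega,\qquad\eta(u)\asymp\frac{(u-u_*)^2}\omega\asymp g^2\omega .
\end{equation}
So $\EE[u]\asymp\int g^2\dd\mu$, which is finite by \eqref{gbound}, and \eqref{CK} follows from the Cauchy-Schwarz inequality for $\mu$.

The functions $u_*-u$ and $g$ have the same sign, and $u_*-u$ has integral zero. Hence, by \eqref{equiv}, for every $k\in\RR$,
\[
\int g^2\dd\mu\lesssim\int(u_*-u)\,g\dd y=\int(u_*-u)(g-k)\dd y\lesssim\int|g|\,|g-k|\dd\mu ,
\]
and so $\int g^2\dd\mu\lesssim\int(g-k)^2\dd\mu$. As $|g|=|(u/u_*)^{-1/\alpha}-1|\,V\le W^{1/\alpha}V$, we may take $k$ from Corollary~\ref{nonlinearHP} with $K=W^{1/\alpha}$. Using $\omega\asymp u/V$ and \eqref{lower} in the last step, we obtain
\[
\EE[u]\lesssim\int(g-k)^2\dd\mu\lesssim\int\min\{G^2,VG\}\dd\mu\lesssim\II[u],
\]
which is \eqref{EEP}.
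\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $u_{D_1}/u_{D_0}\le(D_0/D_1)^\alpha$ and mass is conserved, Proposition~\ref{logsob} applies to $u(\tau)$ with $W=(D_0/D_1)^\alpha$. It gives \eqref{CK} for all $\tau$ and \eqref{EEP} for almost all $\tau$. We decrease $\lambda$ if necessary so that $\lambda\le2\delta_p$. By Proposition~\ref{dissipation}, $E(\tau):=\EE[u(\tau)]$ is non-increasing and, for $\tau\ge0$ and $\varepsilon>0$,
\[
(1+\lambda\varepsilon)E(\tau+\varepsilon)\le E(\tau+\varepsilon)+\lambda\int_\tau^{\tau+\varepsilon}E(s)\dd s\le E(\tau).
\]
Iterating, we find $E(\tau)\le(1+\lambda\tau/N)^{-N}E(0)$ for every integer $N\geq1$, and so
\[
E(\tau)\le\ee^{-\lambda\tau}E(0).
\]
Moreover $E(0)\le L\|u_{D_1}\|_{L^1}$ by \eqref{gbound}. Together with \eqref{CK}, this proves \eqref{decay}.

To return to the original variables, put $U_\ell:=\ell^{-n}u_*(\cdot/\ell)$, so that $\rho_{D_*}(t)=U_{R_0(t)}$. Since $|y\cdot\nabla u_*|\le\alpha q\,u_*$, we have $\|\partial_\ell U_\ell\|_{L^1}\le C/\ell$. By \eqref{rescaling} and \eqref{decay},
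\[
\|\rho(t)-\rho_{D_*}(t)\|_{L^1}\le M R(t)^{-\lambda/2}+C\ln\frac{R(t)}{R_0(t)}
\le M(\delta_pt)^{-\lambda/(2\delta_p)}+\frac C{\delta_p^2\,t}.
\]
This gives \eqref{decay2} for $t\ge1$. For $t<1$ it suffices to bound the left-hand side by twice the mass.
\end{proof}

The theorem is now proved. Because the constant in \eqref{EEP} depends on $D_0$ and $D_1$ only through $W$, a little more can be said.

\begin{proposition}[A rate independent of the data]\label{universal}
In Theorem~\ref{main} one can take $\lambda=\lambda(m,n,p)$, with $M$ and $C$ depending on $m,n,p$ and $u_0$.
\end{proposition}

\begin{proof}
The map $u\mapsto\ell^{\alpha q}u(\tau,\ell y)$ preserves \eqref{fp} and sends $u_D$ to $u_{D/\ell^q}$, so we may assume $D_*=1$.

We recall the interior H\"older estimate. Let $u$ be a bounded weak solution of $\partial_\tau u=\dv{\bf A}(\tau,y,\nabla u)$ in a cylinder, where
\[
{\bf A}(\tau,y,\xi)\cdot\xi\ge c|\xi|^p-C,\qquad|{\bf A}(\tau,y,\xi)|\le C(|\xi|^{p-1}+1).
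\]
Then $u$ is H\"older continuous on every compact subcylinder, with exponent and norm depending only on $n,p,c,C,\|u\|_\infty$ and the two cylinders. See Theorem 1.1 in Chapters III and IV of \cite{DiB}, and Theorem 1.1 in Chapter V of \cite{LSU} for $p=2$.

We apply this on $(\tau-1,\tau+1)\times B_{2r}$ with ${\bf A}=(mu^{m-1})^{p-1}a(\xi)+yu$. As $u_{D_0}\le u\le u_{D_1}$, the constants do not depend on $\tau\ge2$. So the functions $u(\tau)$, $\tau\geq2$, are equicontinuous on $B_r$, and by \eqref{decay} they converge to $u_*$ uniformly there. Choose $r$ so that $u_{D_1}\le2u_{D_0}$ outside $B_r$. Then $\frac12\le u(\tau)/u_*\le2$ on $\RR^n$ for all $\tau$ beyond some $\tau_0$. Repeating the proof of Theorem~\ref{main} from time $\tau_0$ with $W=2$, and enlarging $M$ to cover $[0,\tau_0]$, gives the result.
\end{proof}

\begin{remark}
The upper bound in \eqref{range} was used only to ensure that $m(p-1)<1$, and the condition $n\ge3$ only to ensure that $A$ is connected. The proofs therefore hold unchanged for $n\ge2$ and $\max\{0,m_c\}<m<1/(p-1)$. They do not give the optimal value of $\lambda$.
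\end{remark}

\end{document}
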